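\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmAlph}{Theorem}
\renewcommand{\thethmAlph}{\Alph{thmAlph}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\free}{\mathbb{F}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbf}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[Orientation characters and polynomial invariants]{Orientation characters and polynomial invariants of free-by-cyclic groups}
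\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We express the McMullen polynomial of a free-by-cyclic group, with no orientability hypothesis, in terms of a twisted Alexander polynomial of a \emph{drilled} group. For fully irreducible monodromy, this twisted polynomial is independent of the train track, and we determine exactly when drilling can be avoided. The same criterion decides whether the stretch factor becomes homological in a double cover or is bounded away from the homological stretch factors of all finite covers. This dichotomy fails for reducible automorphisms.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper gives an exact relation between the McMullen polynomial of a free-by-cyclic group and a twisted Alexander polynomial, valid whether or not the monodromy is orientable. The character that does the twisting also decides when the stretch factor can be recovered from the homology of finite covers.

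Our model is the theory of pseudo-Anosov maps. When the invariant lamination is transversely orientable, McMullen showed that the Alexander polynomial of the mapping torus divides its Teichm\"uller polynomial \cite{McM00}. Parlak treated the general case: the Teichm\"uller polynomial is always a specialization of a twisted Alexander polynomial of the manifold obtained by drilling out the singular orbits \cite{Par}. For covers, McMullen proved a dichotomy \cite{McM13}. The dilatation either equals the homological spectral radius of a lift to a finite cover or strictly exceeds the supremum of these radii, and the second case occurs exactly when there is an interior singularity with an odd number of prongs.

Now let $f\colon G\to G$ be an expanding irreducible train track map representing an automorphism $\varphi$ of a finite rank free group $\free$. Put $\Gamma=\free\rtimes_\varphi\Z$ and $H=H_1(\Gamma;\Z)/\text{torsion}$, and let $\mc C\subset H^1(\Gamma;\R)$ be the component of the BNS-invariant containing the dual class $u_0\colon\Gamma\to\Z$. The McMullen polynomial $\mf m\in\Z[H]$ of Dowdall--Kapovich--Leininger \cite{DKL2} computes the geometric stretch factor $\lambda(u)$ of each primitive integral class $u\in\mc C$.

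Dowdall--Gupta--Taylor \cite{DGT} compared $\mf m$ with the Alexander polynomial $\Delta_\Gamma$ for fully irreducible $\varphi$. They call a graph map positively (resp.\ negatively) \emph{orientable} if the edges can be oriented so that positive edges map to positive (resp.\ negative) paths. Write $\doteq$ for equality up to a unit, and let $\mf p=\prod(1-\gamma)$, where $\gamma\in H$ runs over the classes of the closed orbits through vertices. When $\operatorname{rank}H\ge2$, their Theorem D states that
\begin{equation}\label{eq:DGT}
\mf m\doteq\Delta_\Gamma\cdot\mf p
\end{equation}
if $f$ is positively orientable, and that the same holds after changing the signs of some variables in $\mf m$ if $f$ is negatively orientable. If no monodromy in $\mc C$ is orientable, they obtain \eqref{eq:DGT} only mod $2$.

\subsection{Drilling and the McMullen polynomial}
The \emph{Whitehead graph} of $f$ at a vertex $v$ has a vertex for each direction at $v$ and an edge for each \emph{taken turn}, that is, each turn at $v$ crossed by some iterate $f^n(e)$ of an edge. Replacing every vertex of $G$ by its Whitehead graph gives a graph $G^\circ$, on which $f$ induces a map $f^\circ$. The \emph{drilled group} $\Gamma^\circ$ is the fundamental group of the mapping torus of $f^\circ$. It comes with a homomorphism $q\colon\Gamma^\circ\to\Gamma$ and with an \emph{orientation character} $\omega\colon\Gamma^\circ\to\{\pm1\}$, which records the parity of the number of edges of $G^\circ$ in a loop. Let $\Delta^\omega_{\Gamma^\circ}\in\Z[H]$ be the associated twisted Alexander polynomial. Let $\mf d$ and $\mf t$ be defined like $\mf p$, using the periodic orbits of directions and of taken turns in place of those of vertices.

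\begin{thmAlph}\label{thm:A}
Let $f$ be an expanding irreducible train track map representing an automorphism $\varphi$ of $\free$.
\begin{enumerate}
\item In $\Z[H]$ we have
\[
\mf m\cdot\mf t\cdot r^\omega\doteq\Delta^\omega_{\Gamma^\circ}\cdot\mf d .
\]
\item If $\varphi$ is fully irreducible, then the triple $(\Gamma^\circ,q,\omega)$ depends, up to isomorphism, only on the outer class of $\varphi$. Moreover, all fully irreducible automorphisms that are monodromies of classes in $\mc C$ give the same polynomial $\Delta^\omega_{\Gamma^\circ}$, up to a unit.
\end{enumerate}
\end{thmAlph}

Here $r^\omega$ is the order of the twisted $0$th homology. For fully irreducible $\varphi$ it equals $1$ unless $H=\langle z\rangle$ and $\omega$ factors through $H$, in which case it is $z-\omega(z)$.

Thus $\Delta^\omega_{\Gamma^\circ}$ computes every $\lambda(u)$, and the dependence of $\mf m$ on the train track is confined to the explicit factor $\mf d/\mf t$. Algom-Kfir--Hironaka--Rafi \cite{AHR} earlier obtained an invariant of $\varphi$ in a different way, by passing to a minimal factor of $\mf m$. The graph $G^\circ$ is modeled on the infinitesimal edges of Bestvina--Handel \cite{BH95} and on the complex of Barge--Diamond for substitution tilings \cite{BD}. One-variable invariants of pseudo-Anosov maps were extracted from train tracks in \cite{BBK}; see also \cite{KM}.

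It is natural to ask for a formula that uses only $\Gamma$. Our next result says exactly when there is one. For a character $\chi\colon\Gamma\to\{\pm1\}$, let $\mf p^\chi$ be obtained from $\mf p$ by multiplying each $\gamma$ by the value of $\chi$ on the corresponding orbit.

\begin{thmAlph}\label{thm:B}
If $\varphi$ is fully irreducible, the following are equivalent:
\begin{enumerate}
\item every Whitehead graph of $f$ is bipartite;
\item $\omega$ descends to a character of $\Gamma$;
\item $\mf m\cdot r^\chi\doteq\Delta_\Gamma^\chi\cdot\mf p^\chi$ for some character $\chi\colon\Gamma\to\{\pm1\}$;
\item $H^1(\Gamma;\lambda(u)^{-u}\alpha)\ne0$ for some primitive integral $u\in\mc C$ and some finite-dimensional unitary representation $\alpha$ of $\Gamma$.
\end{enumerate}
In this case $\chi=\omega$ is the only character that satisfies $(3)$.
\end{thmAlph}

The two integral identities of \cite{DGT} are the cases of (3) in which $\omega$ factors through $H$. Condition (4) shows that drilling cannot be avoided in the presence of an odd cycle, since then no unitary twisting of $\Gamma$ detects any of the stretch factors.

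\subsection{Stretch factors in finite covers}
For a graph map $f$, let $\lambda_f$ and $\rho_f$ be the spectral radii of its transition matrix and of its action on $H_1(G;\R)$. For primitive $f$, \cite[Theorem A]{DGT} says that $\rho_f=\lambda_f$ if and only if $f$ is orientable. Define the \emph{virtual homological stretch factor}
\[
\wh\rho_f=\sup \rho_{f'}^{1/j}\le\lambda_f,
\]
where $f'$ runs over the lifts of powers $f^j$ to finite connected covers of $G$. Hadari proved that $\wh\rho_f>1$ when $f$ represents a fully irreducible automorphism \cite{Had}; see also Liu \cite{Liu} for surfaces. We prove the analog of McMullen's dichotomy, without assuming that $f$ is a train track map or a homotopy equivalence.

\begin{thmAlph}\label{thm:C}
Let $f$ be an irreducible graph map with $\lambda_f>1$.
\begin{enumerate}
\item If every Whitehead graph of $f$ is bipartite, then some power $f^j$ has a positively orientable lift $f'$ to a cover of degree at most $2$, and $\rho_{f'}=\lambda_f^j$.
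\item Otherwise $\wh\rho_f<\lambda_f$.
\end{enumerate}
\end{thmAlph}

The gap in (2) is effective (Remark~\ref{rem:effective}).

\subsection{Splittings in a component of the BNS-invariant}
Each primitive integral $u\in\mc C$ is the dual class of the mapping torus of an irreducible train track map $f_u$ with $\lambda_{f_u}=\lambda(u)$ \cite[Theorem B]{DKL2}. Write $\rho(u)=\rho_{f_u}$ and $\wh\rho(u)=\wh\rho_{f_u}$; what follows holds for any choice of $f_u$. By \cite[Theorem C]{DGT}, the classes with $\rho(u)=\lambda(u)$ fill the whole cone, fill one residue class mod $2$, or do not exist. The orientation character tells these cases apart and divides the last into two.

\begin{thmAlph}\label{thm:D}
Let $\varphi$ be fully irreducible, and let $u$ range over the primitive integral classes in $\mc C$.
\begin{enumerate}
\item If $\omega$ is trivial, then $\rho(u)=\lambda(u)$ for all $u$.
\item If $\omega$ descends to a nontrivial character of $H$, then $\rho(u)=\lambda(u)$ exactly when $(-1)^u=\omega$, and such classes exist.
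\item If $\omega$ descends to $\Gamma$ but not to $H$, then $\rho(u)<\lambda(u)$ for all $u$.
\item If $\omega$ does not descend to $\Gamma$, then for each compact $K\subset\mc C$ there is $c<1$ such that $\wh\rho(u)\le\lambda(u)^c$ for all $u\in\R_+K$.
\end{enumerate}
In cases $(1)$--$(3)$ we have $\wh\rho(u)=\lambda(u)$ for all $u$, and the supremum is attained on a cover of degree at most $2$.
\end{thmAlph}

Cases (3) and (4) both occur in rank $3$; see \S\ref{sec:examples}.

\subsection{Reducible automorphisms}
One might hope that McMullen's dichotomy holds for every free group automorphism. It does not, so irreducibility cannot be dropped from Theorem~\ref{thm:C}.

\begin{thmAlph}\label{thm:E}
Every free group of finite rank at least $5$ has an automorphism $\varphi$, with stretch factor $\lambda_\varphi=1+\sqrt2$, represented by a graph map $f$ such that $\wh\rho_f=\lambda_f=\lambda_\varphi$ but $\rho_{f'}<\lambda_f^j$ for every lift $f'$ of every power $f^j$ to a finite cover.
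\end{thmAlph}

We do not obtain a criterion for the equality $\wh\rho_f=\lambda_\varphi$ among all reducible automorphisms.

\section{Graph maps and twisted coefficients}\label{sec:prelim}

In this section we fix notation and record three lemmas about mapping tori. Here $f\colon G\to G$ is any graph map of a finite connected graph, so it sends vertices to vertices and edges to nondegenerate edge paths. Paths are never tightened.

\subsection{Turns and their cycles}
We identify a direction at a vertex with the oriented edge leaving in that direction, and write $\bar e$ for the reverse of $e$. A turn is an unordered pair $\{d,d'\}$ of directions at one vertex; it is crossed by the path $\bar dd'$ and by its reverse. We allow $d=d'$. Such a degenerate turn, if taken, is a loop in the Whitehead graph and counts as a cycle of length $1$. Train track maps are those that take no degenerate turn. The map $Df$ sending a direction to the first edge of its image carries taken turns to taken turns.

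Let $X$ be the mapping torus of $f$, with fundamental group $\Gamma$ and dual class $u_0$, and write $[g]$ for the image of $g\in\Gamma$ in $H=H_1(\Gamma;\Z)/\text{torsion}$. Let $\wt G$ be the full preimage of $G$ in the universal cover $\wt X$, and let $\wt f\colon\wt G\to\wt G$ be the time-one map of the lifted suspension semiflow. It commutes with $\Gamma$. The edges of $\wt G$ are \emph{horizontal}. The other edges of $\wt X$ are \emph{vertical} and join a vertex $v$ to $\wt f(v)$. Each horizontal edge $e$ is the bottom of one $2$--cell, whose top is $\wt f(e)$.

The periodic orbits of $f$ on vertices, directions and taken turns are called \emph{vertex}, \emph{direction} and \emph{turn cycles}. If $x$ lifts a member of a cycle of period $n$, then $\wt f^n(x)=gx$ for some $g\in\Gamma$, whose conjugacy class depends only on the cycle. With one such $g$ for each cycle, set
\[
\mf p^\chi=\prod_{\text{vertex cycles}}(1-\chi(g)[g]),\qquad
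\mf d=\prod_{\text{direction cycles}}(1-[g]),\qquad
\mf t=\prod_{\text{turn cycles}}(1-[g]).
\]

The free abelian groups on the unoriented edges, the directions and the taken turns of $\wt G$ are free $\Z[\Gamma]$--modules of finite rank. The map $\wt f$ acts on each of them, sending an edge to the sum of the edges that its image crosses. Passing to $\Z[H]$ gives matrices $\mb A$, $\mb D$ and $\mb T$. The last two have a single nonzero entry in each column, so only the cycles contribute to the determinants
\[
\det(I-\mb D)=\mf d,\qquad\det(I-\mb T)=\mf t.
\]
We put $\mf m=\det(I-\mb A)$. For an expanding irreducible train track representative of an automorphism, this is the McMullen polynomial up to a unit \cite[Theorem D]{DKL2}, in the conventions of \cite[\S5]{DGT}.

\subsection{A determinant formula}
Let $Z$ be a finite connected complex with fundamental group $\Pi$, equipped with homomorphisms $g\mapsto[g]\in H$ and $\chi\colon\Pi\to\{\pm1\}$. Let $g$ act on $\Z[H]$ as multiplication by $\chi(g)[g]$. The \emph{twisted Alexander polynomial} $\Delta^\chi_\Pi$ is the order (the gcd of the $0$th Fitting ideal) of $H_1(Z;\Z[H])$ with these coefficients. The order of $H_0(Z;\Z[H])$ is
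\[
r^\chi=\gcd\{\chi(g)[g]-1 : g\in\Pi\}.
\]
Suppose that $\Pi\to H$ is onto. If $\operatorname{rank}H\ge2$, this set contains two coprime elements. If $\chi$ does not factor through $H$, it contains $-2$ and an element prime to $2$. In both cases $r^\chi\doteq1$. In the remaining case $H=\langle z\rangle$ and $r^\chi\doteq z-\chi(z)$.

The following twisted form of \cite[Theorem E]{DGT} is a standard torsion computation.

\begin{lemma}\label{lem:det}
Suppose that $Z$ is the mapping torus of a graph map of a finite, possibly disconnected, graph, and that its dual class is $g\mapsto u_0([g])$. Let $\mb M_i^\chi$ be the matrix of the time-one map on twisted horizontal $i$--chains. Then
\[
\Delta_\Pi^\chi\cdot\det(I-\mb M_0^\chi)\doteq r^\chi\cdot\det(I-\mb M_1^\chi).
\]
\end{lemma}

\begin{proof}
The twisted chain complex of $Z$ is the mapping cone of $I-\mb M_*^\chi$. Each determinant is $1$ plus terms of positive $u_0$--degree, so it is nonzero. The complex is therefore acyclic over the fraction field of $\Z[H]$, with torsion $\det(I-\mb M_1^\chi)/\det(I-\mb M_0^\chi)$. Its second homology is a torsion submodule of a free module and so vanishes. Over a Noetherian UFD, the torsion of a finite free complex with torsion homology is the alternating product of the orders of its homology modules \cite[Theorem 4.7]{Tur}. Here that product is $\Delta_\Pi^\chi/r^\chi$.
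\end{proof}

\subsection{Invariant cochains}
Let $\xi\in H^1(\Gamma;\R)$, let $\alpha$ be a unitary representation of $\Gamma$ on a finite-dimensional space $V$, and put $\beta=\exp(-\xi)\alpha$. An \emph{invariant cochain} for $\beta$ is a function $\eta$ from oriented horizontal edges to $V$, extended additively to paths, such that
\[
\eta(\bar e)=-\eta(e),\qquad\eta(ge)=\beta(g)\eta(e),\qquad\eta(\wt f(e))=\eta(e).
\]

\begin{lemma}\label{lem:cochain}
If $\xi$ is nonzero on every vertex cycle, then $H^1(\Gamma;\beta)$ is isomorphic to the space of invariant cochains for $\beta$.
\end{lemma}

\begin{proof}
We compute with $\beta$--equivariant cellular cochains on $\wt X$. The vertical part of the coboundary of a $0$--cochain $b$ is $b\circ\wt f-b$. Suppose that it vanishes. If $\wt f^n(v)=gv$ with $n\ge1$, then $\norm{b(v)}=\exp(-\xi(g))\norm{b(v)}$, so $b(v)=0$. Every vertex flows to such a vertex, so $b=0$. Thus $b\mapsto b\circ\wt f-b$ is injective, and hence bijective. It follows that each cohomology class has a unique representative vanishing on the vertical edges. For such a cochain, the cocycle condition reads $\eta(\wt f(e))=\eta(e)$.
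\end{proof}

For $\nu\in\C$ with $|\nu|>1$, the invariant cochains for $\nu^{-u_0}$ correspond to the $\nu$--eigenvectors of $f$ on $C^1(G;\C)$. The eigenvalues of $f$ on $C^0(G;\C)$ are $0$ and roots of unity. Hence
\begin{equation}\label{eq:eigen}
H^1(\Gamma;\nu^{-u_0})\ne0\iff\nu\text{ is an eigenvalue of $f$ on }H_1(G;\C).
\end{equation}

\begin{lemma}\label{lem:cover}
Let $f'\colon G'\to G'$ be a lift of $f^j$ to a finite connected cover, and suppose that $s=\frac1j\log\rho_{f'}>0$. Then $H^1(\Gamma;\exp(-su_0)\alpha)\ne0$ for some finite-dimensional unitary $\alpha$.
\end{lemma}

\begin{proof}
Let $\Gamma'$ and $u'$ be the group and the dual class of the mapping torus of $f'$. The natural map $\Gamma'\to\Gamma$ pulls $u_0$ back to $ju'$. Its restriction $\ker u'\to\ker u_0$ is the direct limit, under $f'$ and $f^j$, of the finite index inclusion $\pi_1(G')\to\pi_1(G)$. So $\Gamma'$ is a finite index subgroup of $\Gamma$. Choose $\mu$ with $|\mu|=\exp(s)$ such that $\mu^j$ is a homological eigenvalue of $f'$. By \eqref{eq:eigen} and Shapiro's lemma,
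\[
0\ne H^1(\Gamma';\mu^{-u_0})\cong H^1(\Gamma;\mu^{-u_0}\otimes\C[\Gamma/\Gamma']).
\]
Take $\alpha=(\mu/|\mu|)^{-u_0}\otimes\C[\Gamma/\Gamma']$.
\end{proof}

\section{The drilled mapping torus and the McMullen polynomial}\label{sec:drill}

In this section we construct $\Gamma^\circ$ and $\omega$ and prove the two integral formulas. Let $f$ be an expanding irreducible train track map.

\subsection{The orientation character}
The vertices of $G^\circ$ are the directions of $G$. Each edge $e$ of $G$ gives a \emph{long edge} joining $e$ to $\bar e$, and each taken turn $\{d,d'\}$ gives a \emph{short edge} joining $d$ to $d'$. An edge path in $G$ that crosses only taken turns determines a path in $G^\circ$ that alternates between long and short edges, beginning and ending with a long one. Define $f^\circ$ by $Df$ on vertices and short edges, and send the long edge of $e$ to the path determined by $f(e)$. Let $X^\circ$ be the mapping torus of $f^\circ$. It is connected because $f$ is irreducible. We set $\Gamma^\circ=\pi_1(X^\circ)$.

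Sending each direction and each short edge to its vertex defines a map $G^\circ\to G$ that intertwines $f^\circ$ and $f$, up to reparametrizing edges. It extends to a cellular map $X^\circ\to X$, which induces $q\colon\Gamma^\circ\to\Gamma$. Let $Y\to X^\circ$ be the pullback of $\wt X\to X$. The space $Y$ is built from $(\wt G,\wt f)$ just as $X^\circ$ is built from $(G,f)$; in particular, its vertices are the directions of $\wt G$.

The map $f^\circ$ sends every edge to a path of odd length, so the boundary of each $2$--cell of $X^\circ$ crosses an even number of horizontal edges. The formula
\[
\omega(g)=(-1)^{\text{number of horizontal edges in a loop representing }g}
\]
therefore defines a character of $\Gamma^\circ$. Equivalently, the vertices of the universal cover $\wt X^\circ$ have a coloring $\sigma$ by signs that changes across horizontal edges, is constant across vertical edges, and satisfies $\sigma(gx)=\omega(g)\sigma(x)$.

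\begin{proof}[Proof of Theorem~\ref{thm:A}(1)]
Orient each long edge of $\wt X^\circ$ from its positive to its negative vertex, and each short edge from its negative to its positive vertex. Write $x^+$ for a horizontal edge $x$ with this orientation, and put $x^+=\sigma(x)x$ for a vertex $x$. An alternating path starting with a long edge at a positive vertex crosses each of its edges positively. Since the time-one map preserves $\sigma$, it sends each $x^+$ to the sum of the chains $y^+$ over the cells $y$ crossed by the image of $x$, with no signs.

For $g\in\Gamma^\circ$ we have $(gx)^+=\omega(g)\,g(x^+)$. In the twisted chain complex the two factors of $\omega(g)$ cancel, leaving $(gx)^+=[q(g)]\,x^+$. Hence, in bases consisting of chains $x^+$,
\[
\mb M_0^\omega=\mb D,\qquad
\mb M_1^\omega=\begin{pmatrix}\mb A&0\\ *&\mb T\end{pmatrix},
\]
where the long edges are listed first. Lemma~\ref{lem:det} now gives $\Delta^\omega_{\Gamma^\circ}\cdot\mf d\doteq r^\omega\cdot\mf m\cdot\mf t$.
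\end{proof}

\subsection{The bipartite case}
The Whitehead graphs of an irreducible train track representative of a fully irreducible automorphism are connected \cite{BFH}.

\begin{proposition}\label{prop:bipartite}
Suppose that the Whitehead graphs of $f$ are connected. Then $q$ is onto, and $\omega$ descends to $\Gamma$ if and only if every Whitehead graph is bipartite. In that case
\[
\mf m\cdot r^\omega\doteq\Delta_\Gamma^\omega\cdot\mf p^\omega.
\]
\end{proposition}

\begin{proof}
The graph $G$ is obtained from $G^\circ$ by collapsing each Whitehead graph to a point. So $\pi_1(G^\circ)\to\pi_1(G)$ is onto, with kernel normally generated by the loops in the Whitehead graphs. Comparing the HNN presentations of $\Gamma^\circ$ and $\Gamma$ shows that the same is true of $q$. Thus $\omega$ descends exactly when all of these loops have even length.

In that case $\sigma$ descends to the vertices of $Y$, that is, to the directions of $\wt G$. Call an oriented edge $e$ of $\wt G$ positive if $\sigma(e)=1$. As above, $\wt f$ sends positive edges to positive paths, and $g\in\Gamma$ preserves or reverses this orientation according to the sign $\omega(g)$. So for $X$ itself we have $\mb M_1^\omega=\mb A$ in a basis of positive edges. The matrix $\mb M_0^\omega$ has one nonzero entry in each column, and $\det(I-\mb M_0^\omega)=\mf p^\omega$. Now apply Lemma~\ref{lem:det}.
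\end{proof}

\section{Invariance of the drilled polynomial}\label{sec:invariance}

In this section we prove Theorem~\ref{thm:A}(2). Let $f$ be an irreducible train track representative of a fully irreducible automorphism $\varphi$.

\subsection{The nerve of the lamination}
The components of $\wt G$ are trees $T_n$, indexed by their height $n\in\Z$. The group $\free=\ker u_0$ acts freely and cocompactly on each, which identifies $\partial T_n$ with $\partial\free$. With this identification $\wt f\colon T_n\to T_{n+1}$ induces the identity of $\partial\free$, and the deck action of $\Gamma$ induces its conjugation action on $\partial\free$.

Let $\Lambda$ be the expanding lamination of $\varphi$. It is a $\Gamma$--invariant set of unordered pairs of points of $\partial\free$, called leaves, and it does not depend on $f$ \cite[\S1]{BFH}. A leaf $L$ is realized by a line $L_n\subset T_n$, each finite subpath of which lies in an $\wt f$--iterate of an edge. The map $\wt f$ sends $L_n$ homeomorphically to $L_{n+1}$, and every edge and every taken turn lies in some leaf.

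Let $\mc N$ be the simplicial complex with vertex set $\Lambda$ in which a finite set $J$ spans a simplex if the length of $\bigcap_{L\in J}L_n$ is unbounded as $n\to+\infty$. Since $f$ is expanding, this happens if and only if the intersection contains an edge for some $n$. Using oriented leaves, and requiring the orientations to agree on the intersection, gives a $\Gamma$--equivariant double cover $\wh{\mc N}\to\mc N$.

These complexes do not depend on $f$. Indeed, if $u_0(t)=1$, then $t^{-n}$ carries $\bigcap L_n$ to the intersection of the leaves $t^{-n}L$ in $T_0$. Changing $f$ changes $T_0$ by an $\free$--equivariant quasi-isometry. This alters the length of a common segment of lines by a bounded multiplicative and additive error, and it preserves the agreement of orientations on long common segments.

\begin{proposition}\label{prop:nerve}
There is a homotopy equivalence $X^\circ\simeq(E\Gamma\times\mc N)/\Gamma$ that respects the homomorphisms to $\Gamma$ and identifies the double cover defined by $\omega$ with the one defined by $\wh{\mc N}$.
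\end{proposition}

\begin{proof}
Each $L_n$ determines an alternating line $L_n^\circ\subset Y$, and the time-one map sends $L_n^\circ$ onto $L_{n+1}^\circ$. Let $Y_L\subset Y$ be the subcomplex formed by these lines and the cells lying directly above them. The subcomplexes $Y_L$ cover $Y$ and are permuted by $\Gamma$.

For a finite set $J$ of leaves, $Y_J=\bigcap_{L\in J}Y_L$ is the mapping telescope of the graphs $I_n=\bigcap_{L\in J}L_n^\circ$. A vertex lies in $L_n^\circ$ exactly when its long edge does. A short edge lies in $L_n^\circ$ exactly when both adjacent long edges do. Hence $I_n$ is empty if $\bigcap L_n$ contains no edge, and is otherwise the alternating segment, ray or line determined by $\bigcap L_n$. If $I_n$ is nonempty, so is $I_{n+1}$. Therefore $Y_J$ is contractible if $J$ spans a simplex $|J|$ of $\mc N$, and is empty otherwise.

Form the complex $Z=\bigcup_J Y_J\times|J|$. By the nerve lemma for covers by subcomplexes (see \cite[\S4.G]{Hat}), the projections $Y\leftarrow Z\to\mc N$ are homotopy equivalences. They are $\Gamma$--equivariant, so they induce homotopy equivalences of Borel constructions. The Borel construction of $Y$ is equivalent to $Y/\Gamma=X^\circ$, since the action on $Y$ is free.

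Finally, an orientation of $L$ colors each vertex of $Y_L$ according to whether that direction points forward or backward along $L$. This coloring changes across horizontal edges and is constant across vertical ones, so it is a section over $Y_L$ of the double cover defined by $\omega$. Two oriented leaves give the same section over their intersection exactly when they span an edge of $\wh{\mc N}$. Thus the two double covers have $\Gamma$--equivariantly isomorphic pullbacks to $Z$.
\end{proof}

\subsection{Changing the cross section}
We use the folded mapping torus $X^\dagger$ of $f$, whose semiflow has $G$ as a cross section with first return map $f$. Each primitive integral $u\in\mc C$ is dual to a compatible cross section $S$, whose first return map $f_u$ is an expanding irreducible train track map. The maps $f$ and $f_u$ have the same polynomial $\mf m$ up to a unit, and their vertex cycles trace out the same closed orbits of $X^\dagger$. For these facts see \cite[Theorems B and D]{DKL2} and \cite[\S5]{DGT}.

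\begin{lemma}\label{lem:section}
The maps $f$ and $f_u$ have the same polynomials $\mf d$ and $\mf t$.
\end{lemma}

\begin{proof}
Write $S_1=G$ and $S_2=S$, with return maps $f_1$ and $f_2$. Fix a vertex cycle, with class $\gamma\in H$, and vertices $x_i\in S_i$ on it. Let $h_i$ be the power of $f_i$ that carries $x_i$ once around the cycle. The direction cycles of $f_i$ over this vertex cycle contribute a factor $1-\gamma^n$ for each orbit of period $n$ of $h_i$ on the directions at $x_i$. The same holds for taken turns.

Cross sections are transverse to the semiflow, so flowing forward defines germs of continuous maps $\Phi\colon(S_1,x_1)\to(S_2,x_2)$ and $\Psi\colon(S_2,x_2)\to(S_1,x_1)$. They satisfy
\begin{equation}\label{eq:shift}
\Phi h_1=h_2\Phi,\qquad\Psi h_2=h_1\Psi,\qquad\Psi\Phi=h_1^N,\qquad\Phi\Psi=h_2^N
\end{equation}
for some $N\ge1$. Since $h_1$ and $h_2$ are injective on the germ of each edge, so are $\Phi$ and $\Psi$. Hence they act on directions.

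We claim that they also preserve taken turns. Let $\tau$ be a taken turn at $x_1$. Only finitely many points of $S_1$ have flowlines that next meet $S_2$ at a vertex, because hitting times are bounded and $f_1$ is finite-to-one. On the other hand, the number of interior points of edges at which $f_1^n$ crosses $\tau$ is unbounded in $n$. So for some large $n$ there is such a point $y$ whose flowline next meets $S_2$ at an interior point $y'$ of an edge. An interval around $y$ flows injectively onto an interval around $y'$, since $f_1^n$ is injective near $y$. The latter interval flows on to $\tau$ and then to $\Phi(\tau)$. Thus $\Phi(\tau)$ is taken. The argument for $\Psi$ is the same.

By \eqref{eq:shift}, $\Phi$ now gives period-preserving bijections between the periodic directions at $x_1$ and $x_2$, and between the periodic taken turns.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(2)]
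The first statement follows from Proposition~\ref{prop:nerve}. For the second, we may assume that $\operatorname{rank}H\ge2$, since otherwise $u_0$ is the only primitive integral class in $\mc C$. Then $r^\omega\doteq1$.

Let $u\in\mc C$ have finitely generated kernel and fully irreducible monodromy $\varphi_u$. The map $f_u$ need not be a homotopy equivalence. However, by \cite[Theorem 1.1 and \S3]{DKL3}, there are an expanding irreducible train track representative $\bar f$ of $\varphi_u$ and graph maps $\Phi,\Psi$ satisfying \eqref{eq:shift} with $h_1=f_u$ and $h_2=\bar f$. These maps preserve taken turns. Indeed, by irreducibility any taken turn $\tau$ of $f_u$ is crossed by $f_u^n\Psi(e)$ for some edge $e$ and some $n$. Then $\Phi(\tau)$ is crossed by $\Phi f_u^n\Psi(e)=\bar f^{\,n+N}(e)$, and similarly for $\Psi$.

The maps $\Phi$ and $\Psi$ extend to flow-equivariant homotopy equivalences of mapping tori, whose compositions are the time-$N$ maps. They lift to equivariant maps of universal covers that still satisfy \eqref{eq:shift}. Consequently each of the matrices $\mb A,\mb D,\mb T$ of $f_u$ is shift equivalent over $\Z[H]$ to the corresponding matrix of $\bar f$. Shift equivalent matrices over a domain have the same nonzero eigenvalues, with multiplicity. Together with Lemma~\ref{lem:section}, this shows that $f$ and $\bar f$ have the same $\mf m$, $\mf d$ and $\mf t$ up to units. By part (1) they have the same $\Delta^\omega_{\Gamma^\circ}$, and by the first statement $\bar f$ may be replaced by any irreducible train track representative of $\varphi_u$.
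\end{proof}

\section{Stretch factors in finite covers and applications}\label{sec:covers}

In this section we prove Theorems~\ref{thm:B}, \ref{thm:C} and \ref{thm:D}. The method is a quantitative form of Wielandt's comparison argument in Perron--Frobenius theory.

\subsection{Odd cycles force a gap}
Let $f$ be an irreducible graph map and let $\xi\in H^1(\Gamma;\R)$. Substituting $\exp(-\xi(h))$ for each $h\in H$ turns $\mb A$ into an irreducible non-negative matrix $\mb A(\xi)$. Let $\kappa(\xi)$ be its spectral radius. A positive left eigenvector assigns lengths $\ell$ to the edges of $\wt G$ so that
\[
\ell(ge)=\exp(-\xi(g))\,\ell(e),\qquad\ell(\wt f(e))=\kappa(\xi)\,\ell(e).
\]
Both $\kappa(\xi)$ and the ratios of these lengths depend continuously on $\xi$. Note that $\kappa(su_0)=\exp(-s)\lambda_f$.

Let $\eta\ne0$ be an invariant cochain for $\exp(-\xi)\alpha$, with $\alpha$ unitary. Its \emph{slope} $\theta(e)=\eta(e)/\ell(e)$ satisfies $\theta(ge)=\alpha(g)\theta(e)$, so $\norm\theta$ takes finitely many values. We scale $\eta$ so that the largest is $1$. If $\norm{\theta(e)}=1$, then for all $n\ge 1$
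\begin{equation}\label{eq:triangle}
\ell(e)=\norm{\eta(e)}=\norm{\eta(\wt f^n(e))}\le\ell(\wt f^n(e))=\kappa(\xi)^n\,\ell(e).
\end{equation}
In particular $\kappa(\xi)\ge1$.

\begin{proposition}\label{prop:gap}
Suppose that some Whitehead graph of $f$ is not bipartite. There is a continuous function $\delta\colon H^1(\Gamma;\R)\to(0,\infty)$, independent of $\alpha$, such that $\kappa(\xi)\ge1+\delta(\xi)$ whenever $\exp(-\xi)\alpha$ has a nonzero invariant cochain.
\end{proposition}

\begin{proof}
Fix a cycle of odd length $k$ in a Whitehead graph. For each edge $e$ of $G$ there is $n(e)$ such that $f^{n(e)}(e)$ crosses every turn of this cycle. To see this, recall that the edges fall into classes that $f$ permutes cyclically, and that for large $n$ the path $f^n(e)$ crosses all edges of the class containing it. It then also crosses, for large $n$, all taken turns between edges of that class. The two edges of a taken turn lie in one class, and hence so do all edges involved in the cycle.

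Lift the cycle to directions $d_i$, $i\in\Z/k$, at a vertex of $\wt G$. The largest eigenvalue of the Laplacian of a $k$--cycle is $4\cos^2(\pi/2k)$, since $k$ is odd. Thus
\[
\sum_i\norm{\theta(d_{i+1})-\theta(d_i)}^2\le4\cos^2(\pi/2k)\sum_i\norm{\theta(d_i)}^2\le4k\cos^2(\pi/2k).
\]
So some turn $\{d,d'\}$ of the cycle satisfies $\norm{\theta(d')-\theta(d)}\le2\cos(\pi/2k)$. Because $\alpha$ is unitary, so does each of its $\Gamma$--translates. For such a turn and $0\le m\le\min\{\ell(d),\ell(d')\}$,
\begin{align*}
\norm{\eta(\bar dd')}&=\norm{m(\theta(d')-\theta(d))+(\ell(d')-m)\theta(d')-(\ell(d)-m)\theta(d)}\\
&\le\ell(d)+\ell(d')-\epsilon m,
\end{align*}
where $\epsilon=2-2\cos(\pi/2k)>0$.

For an edge $e$ of $\wt G$, let $m_e(\xi)$ be the least ratio $\ell(e')/\ell(e)$ over the edges $e'$ of $\wt f^{n(e)}(e)$. It depends only on the $\Gamma$--orbit of $e$ and is continuous in $\xi$. Choose $e$ with $\norm{\theta(e)}=1$. The path $\wt f^{n(e)}(e)$ crosses a translate of $\{d,d'\}$, so \eqref{eq:triangle} improves to
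\begin{equation}\label{eq:gap}
1\le\kappa(\xi)^{n(e)}-\epsilon\,m_e(\xi).
\end{equation}
We may therefore take $\delta(\xi)=\min_e(1+\epsilon\,m_e(\xi))^{1/n(e)}-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We first prove (2). Let $\delta_0>0$ be the minimum of $\delta(su_0)$ for $0\le s\le\log\lambda_f$. Suppose that a lift $f'$ of $f^j$ has $\rho_{f'}^{1/j}=\exp(s)>1$. Lemmas~\ref{lem:cover} and \ref{lem:cochain} and Proposition~\ref{prop:gap} give $\exp(-s)\lambda_f\ge1+\delta_0$. Hence $\wh\rho_f\le\max\{1,\lambda_f/(1+\delta_0)\}<\lambda_f$.

For (1), consider the colorings $\sigma$ of the directions of $G$ by signs in which the two directions of each taken turn have opposite colors. They form a finite nonempty set that is preserved by $\sigma\mapsto\sigma\circ Df$. So we may choose $\sigma$ and $j$ with $\sigma\circ Df^j=\sigma$.

Define a double cover $G'\to G$ with vertices $(v,\pm1)$ as follows. Each \emph{oriented} edge $e$ from $v$ to $w$ gives one positively oriented edge $e'$, from $(v,\sigma(e))$ to $(w,-\sigma(\bar e))$, which maps to $e$. If $f^j(e)=e_1\cdots e_m$, then $-\sigma(\bar e_i)=\sigma(e_{i+1})$ for $i<m$. So $e_1'\cdots e_m'$ is a path, and it runs from $(f^j(v),\sigma(e))$ to $(f^j(w),-\sigma(\bar e))$. Thus $(v,\pm1)\mapsto(f^j(v),\pm1)$ and $e'\mapsto e_1'\cdots e_m'$ define a positively orientable lift $f'$ of $f^j$. If $G'$ is disconnected, replace $j$ by $2j$ and restrict the square of $f'$ to a component.

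The transition matrix of $f'$ has spectral radius $\lambda_f^j$, because lifting preserves the lengths of paths. It is also the matrix of $f'$ on $1$--chains. Its eigenvalue $\lambda_f^j>1$ does not occur on $0$--chains, so it occurs on $H_1(G';\R)$.
\end{proof}

\begin{remark}\label{rem:effective}
Suppose that $f$ is primitive, and choose $n$ so that every $f^n(e)$ crosses all turns of a cycle of odd length $k$. Let $\ell_{\min}$ and $\ell_{\max}$ be the extreme edge lengths in the Perron--Frobenius metric on $G$. Then $m_e(su_0)\ge\exp(-sn)\ell_{\min}/\ell_{\max}$. By \eqref{eq:gap}, every lift $f'$ of a power $f^j$ with $\rho_{f'}>1$ satisfies
\[
\rho_{f'}^{\,n/j}\le\lambda_f^n-4\sin^2\!\Big(\frac{\pi}{4k}\Big)\frac{\ell_{\min}}{\ell_{\max}}.
\]
\end{remark}

\subsection{The case of equality}
For the rest of this section, $f$ is an irreducible train track representative of a fully irreducible automorphism. By \cite{DKL2}, each $\xi\in\mc C$ is positive on all closed orbits of the semiflow. In particular, it is positive on the vertex cycles and on the directed cycles of the transition graph. So $s\mapsto\kappa(s\xi)$ decreases strictly from $\lambda_f$ to $0$ on $[0,\infty)$. Let $\mf H(\xi)$ be the value of $s$ at which it equals $1$. The function $\mf H$ is continuous and homogeneous of degree $-1$.

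For primitive integral $u\in\mc C$, the number $\mf H(u)$ is the largest real zero of $s\mapsto\det(I-\mb A(su))$. This function is the specialization of $\mf m$ at $u$, evaluated at $\exp(-s)$. Hence $\mf H(u)=\log\lambda(u)$ by \cite[Theorem C]{DKL2}.

\begin{proposition}\label{prop:equality}
Let $u\in\mc C$ be primitive integral and let $\alpha$ be a finite-dimensional unitary representation of $\Gamma$. Then $H^1(\Gamma;\lambda(u)^{-u}\alpha)\ne0$ if and only if $\omega$ descends to $\Gamma$ and is a subrepresentation of $\alpha$.
\end{proposition}

\begin{proof}
Put $\xi=\mf H(u)u$, so that $\kappa(\xi)=1$. By Lemma~\ref{lem:cochain} we may work with invariant cochains. Suppose that $\eta\ne0$ is one, normalized as above. If $\norm{\theta(e)}=1$, then \eqref{eq:triangle} is an equality. By strict convexity of the norm, every edge of $\wt f^n(e)$, oriented along the path, has slope $\theta(e)$. Irreducibility gives $\norm\theta\equiv1$, so this conclusion holds for every edge $e$.

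Regard $\theta$ as a function on the vertices of $Y$. We have just shown that it is constant across vertical edges and changes sign across short edges, and it changes sign across long edges by definition. Its pullback to $\wt X^\circ$ is therefore $\sigma v$ for a unit vector $v$. Equivariance gives $\alpha(q(g))v=\omega(g)v$ for all $g\in\Gamma^\circ$. So $\omega$ is trivial on $\ker q$, and $v$ spans a copy of $\omega$ in $\alpha$.

Conversely, if $\omega$ descends and $v$ spans a copy of it, then $\sigma$ is defined on the directions of $\wt G$, and $\eta(e)=\sigma(e)\ell(e)v$ is a nonzero invariant cochain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Proposition~\ref{prop:bipartite} shows that (1) and (2) are equivalent and that they imply (3) with $\chi=\omega$. If (3) holds, then Lemma~\ref{lem:det} gives $\det(I-\mb M_1^\chi)\doteq\mf m$. This polynomial vanishes under $h\mapsto\lambda_f^{-u_0(h)}$, so $\lambda_f^{-u_0}\chi$ has a nonzero invariant cochain. By Lemma~\ref{lem:cochain}, (4) holds with $u=u_0$ and $\alpha=\chi$. Proposition~\ref{prop:equality} shows that (4) implies (2), and also that $\chi=\omega$.
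\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Apply \eqref{eq:eigen} to $f_u$. It shows that $\rho(u)=\lambda(u)$ if and only if $H^1(\Gamma;\lambda(u)^{-u}\zeta^u)\ne0$ for some $\zeta\in\C$ of modulus $1$. By Proposition~\ref{prop:equality}, this happens exactly when $\omega$ descends to $\Gamma$ and equals $1$ or $(-1)^u$. This proves (1), (3) and the first part of (2). In case (2), write $\omega=(-1)^{u_1}$ with $u_1$ integral. For large $n$ the class $u_1+2nu_0$ lies in $\mc C$. It is an odd multiple of a primitive class $u$, and $(-1)^u=\omega$.

In cases (1)--(3) we have $H^1(\Gamma;\lambda(u)^{-u}\omega)\ne0$ for every $u$. Now compute this group using $f_u$, whose function $\kappa$ equals $1$ at $u\log\lambda(u)$. Lemma~\ref{lem:cochain} and Proposition~\ref{prop:gap} show that the Whitehead graphs of $f_u$ are bipartite. Hence Theorem~\ref{thm:C}(1) applies to $f_u$.

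In case (4), some Whitehead graph of $f$ is not bipartite. The set
\[
\{(\xi,x)\in K\times[0,1] : \kappa(x\mf H(\xi)\xi)\ge1+\delta(x\mf H(\xi)\xi)\}
\]
is compact and disjoint from $K\times\{1\}$, so it lies in $K\times[0,c]$ for some $0\le c<1$. Suppose that $u\in\R_+K$ and that a lift $f'$ of $f_u^j$ has $\rho_{f'}^{1/j}=\exp(s)>1$. Lemma~\ref{lem:cover}, applied to $f_u$, gives $H^1(\Gamma;\exp(-su)\alpha)\ne0$ for some unitary $\alpha$. Lemma~\ref{lem:cochain} and Proposition~\ref{prop:gap}, applied to $f$, give $\kappa(su)\ge1+\delta(su)$. Since $s\le\mf H(u)$, we conclude that $s\le c\,\mf H(u)=c\log\lambda(u)$.
\end{proof}

\section{Examples}\label{sec:examples}

All maps in this section are defined on roses, and capital letters denote inverses. In the first two examples, the characteristic polynomial on homology is an irreducible cubic whose real root is a unit other than $\pm1$. No positive power of that root is rational, so every positive power of the automorphism acts irreducibly on $H_1(\free;\Q)$. Hence the automorphism is fully irreducible and $H$ is infinite cyclic. We let $t$ be the generator with $u_0(t)=1$.

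\begin{example}
Here $\omega$ descends to $\Gamma$ but not to $H$. Consider the automorphism
\[
a\mapsto AcB,\qquad b\mapsto c,\qquad c\mapsto BAcB,
\]
whose characteristic polynomial on homology is $x^3+2x+1$. Its taken turns are
\[
\{a,c\},\ \{A,b\},\ \{A,B\},\ \{b,c\},\ \{B,c\},\ \{B,C\},\ \{b,C\}.
\]
So it is a train track map, and its Whitehead graph is bipartite with classes $\{a,b,B\}$ and $\{A,c,C\}$. The loop $b$ is torsion in $H_1(\Gamma;\Z)$ and has $\omega(b)=-1$. Since $Df$ exchanges the two classes, $\mf p^\omega=1+t$. The transition matrix gives $\mf m=(1+t)(1-3t+t^2)$, so
\[
\Delta_\Gamma^\omega\doteq1-3t+t^2,\qquad\text{whereas}\qquad\Delta_\Gamma\doteq1+2t^2+t^3.
\]
The stretch factor $(3+\sqrt5)/2$ is not homological, but it becomes so in a double cover.
\end{example}

\begin{example}
Here $\omega$ does not descend. The automorphism
\[
a\mapsto b,\qquad b\mapsto c,\qquad c\mapsto Ba
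\]
has characteristic polynomial $x^3+x-1$ on homology. Its taken turns are $\{a,b\}$, $\{b,c\}$, $\{c,B\}$ and the sides of the triangle on $A,B,C$, which $Df$ rotates. So $\mf d=\mf t=1-t^3$, and Theorem~\ref{thm:A} gives
\[
\Delta^\omega_{\Gamma^\circ}\doteq\mf m=1-t^2-t^3,\qquad\text{whereas}\qquad\Delta_\Gamma\doteq1+t^2-t^3.
\]
Because of the triangle, $\wh\rho_f<\lambda_f$.
\end{example}

Our last example proves Theorem~\ref{thm:E}. It uses a subgroup of a free-by-cyclic group that is conjugate to a proper subgroup of itself. Leary--Niblo--Wise \cite{LNW} used this phenomenon to give free-by-cyclic groups that are not subgroup separable.

\begin{proof}[Proof of Theorem~\ref{thm:E}]
Let $\free=\langle a,b,c,d,e\rangle$, put $w=Bc$, and define $\varphi$ by
\[
a\mapsto b,\qquad b\mapsto c,\qquad c\mapsto baB,\qquad d\mapsto d^2wEw^{-1},\qquad e\mapsto d.
\]
The images generate $\free$, so this is an automorphism. Let $f$ be the corresponding map of the rose. Its transition matrix is block triangular, and the blocks have characteristic polynomials $x^3-2x-1$ and $x^2-2x-1$. So $\lambda_f=\lambda$, where $\lambda=1+\sqrt2$ satisfies $\lambda^2=2\lambda+1$. We have $\wh\rho_f\le\lambda_\varphi\le\lambda$. Write
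\[
\Gamma=\langle\free,y\mid ygy^{-1}=\varphi(g)\text{ for }g\in\free\rangle,\qquad u_0(y)=-1.
\]

\emph{The supremum is $\lambda$.} For odd $N$, let $\Gamma$ act on $\Z/N$ by
\[
y(z)=z+2,\qquad a(z)=-2z,\qquad b(z)=6-2z,\qquad c(z)=12-2z,
\]
with $d$ and $e$ acting trivially. The relations hold, since $baB$ and $ycy^{-1}$ both act by $z\mapsto18-2z$. Note that $w(z)=z-3$. Let $\alpha$ be the permutation representation on $V=\C[\Z/N]$. Given an $N$th root of unity $\zeta$, choose $v\ne0$ on which $z\mapsto z+1$ acts by $\zeta$. Let $\nu$ be a root of largest modulus of $\nu^2-2\nu+\zeta^{-3}$.

Define a crossed homomorphism $\eta\colon\free\to V$, so that $\eta(gh)=\eta(g)+\alpha(g)\eta(h)$, by
\[
\eta(a)=\eta(b)=\eta(c)=0,\qquad\eta(d)=\nu v,\qquad\eta(e)=v.
\]
Then $\eta(\varphi(d))=(2\nu-\zeta^{-3})v=\nu^2v$. Thus $\eta\circ\varphi$ and $\nu\zeta^{-2}\alpha(y)\eta$ agree on the generators. Both are crossed homomorphisms for $\alpha\circ\varphi$, so they agree on $\free$. Iterating gives $\eta\circ\varphi^N=\nu^N\eta$.

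The subgroup $\free'=\free\cap\ker\alpha$ is $\varphi$--invariant, has finite index, and contains $e$. On it $\eta$ is a nonzero homomorphism. So $\nu^N$ is an eigenvalue of $\varphi^N$ on $H_1(\free';\C)$, and $\wh\rho_f\ge|\nu|$. Letting $N\to\infty$ and $\zeta\to-1$, we get $\nu\to\lambda$. Hence $\wh\rho_f=\lambda_\varphi=\lambda$.

\emph{The supremum is not attained.} Suppose that it is. By Lemmas~\ref{lem:cover} and \ref{lem:cochain}, there is a nonzero invariant cochain for $\lambda^{-u_0}\alpha$, where $\alpha$ is now some finite-dimensional unitary representation on a space $V$. Evaluating it on lifts of loops gives a nonzero crossed homomorphism $\eta\colon\free\to V$ with
\[
\eta(\varphi(g))=\lambda U\eta(g),\qquad U=\alpha(y).
\]
Then $\norm{\eta(b)}=\lambda\norm{\eta(a)}$, and
\[
\lambda^3\norm{\eta(a)}=\norm{\eta(baB)}\le(2\lambda+1)\norm{\eta(a)}=\lambda^2\norm{\eta(a)}.
\]
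So $\eta$ vanishes on $\langle a,b,c\rangle$. Put $v=\eta(e)$. Since $\eta(d)=\lambda Uv$, we have $v\ne0$. The equation for $g=d$ reads
\[
\lambda^2U^2v=\lambda Uv+\lambda\alpha(d)Uv-\alpha(d^2wE)v.
\]
Because $\lambda^2=2\lambda+1$, this is a case of equality in the triangle inequality. Therefore
\[
U^2v=Uv=\alpha(d)Uv=-\alpha(d^2wE)v.
\]
It follows that $y$, $d$ and $e=y^{-1}dy$ all fix $v$, and that $\alpha(w)v=-v$.

Set $x=wy$ and $p=ay^{-1}$, so that $\alpha(x)v=-v$. Using $\varphi^{-1}(w)=Ab$ and $\varphi(w)=CbaB$, we compute
\[
pxp^{-1}=a\,\varphi^{-1}(w)\,yA=byA=y,\qquad
pyp^{-1}=aBy=w\varphi(w)y=x^2y^{-1}.
\]
Hence $Q=\langle x,y\rangle$ satisfies $pQp^{-1}=\langle x^2,y\rangle\le Q$. The fixed subspace $V^Q$ is contained in $V^{pQp^{-1}}=\alpha(p)V^Q$, and the two have the same finite dimension, so they are equal. But $v$ is fixed by $x^2$ and $y$ and not by $x$. This is a contradiction.

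In higher rank, add generators fixed by $\varphi$. In the first step, let them act trivially and let $\eta$ vanish on them. In the second step, $\eta$ must vanish on them because $\lambda>1$.
\end{proof}

\end{document}
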